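\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An Elementary Proof of Exponential Instability]{An Elementary Proof of Exponential Instability in an Inverse Problem for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Busch, Lassas, Oksanen and Salo showed that a potential hidden behind an obstacle can be recovered from local measurements of waves with at best logarithmic stability. We prove their theorem by comparing two explicit real potentials $q$ and $-q$, using only the Born series and integration by parts. Neither propagation of singularities nor entropy estimates are needed. The argument also lowers the exponent of the logarithm from $\delta(6n+7)/n$ to any number larger than $\delta$, where $\delta$ is the number of additional derivatives bounded a priori.
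\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and $r\in(0,1)$. Write $B_R(x)$ for the open ball in $\RR^n$ with center $x$ and radius $R$, and $e_1,\dots,e_n$ for the standard basis. The obstacle is $\mathcal{O}\coloneqq\overline{B_1(0)}$, and waves travel in $U\coloneqq B_{T+4}(0)\setminus\mathcal{O}$.

Given $q\in L^\infty(U)$ and a source $f\in L^2((0,T)\times U)$, the problem
\begin{equation}\label{eq:forward}
(\del_t^2-\Delta+q)u=f\ \ \text{in}\ (-T,T)\times U\,,\qquad u\vert_{t<0}=0\,,\quad u\vert_{(-T,T)\times\del U}=0
\end{equation}
has exactly one solution $u=S_qf$ in $C([-T,T];H^1_0(U))\cap C^1([-T,T];L^2(U))$, see \cite[Thm.~2.30]{KKL}.

Busch, Lassas, Oksanen and Salo \cite[Thm.~1.1]{BLOS} proved that finding $q$ from $S_q$ is exponentially unstable if the potential and the measurements are on opposite sides of $\mathcal{O}$. In this note we give a short proof of their result, which is the case $\alpha=(6n+7)/n$ of the following.

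\begin{theorem}\label{thm:main}
Let $\Sigma\Subset B_r(2e_1)$ and $\Xi\Subset B_r(-2e_1)$ be open with $\Sigma\neq\emptyset$, and put $\Omega\coloneqq(0,T')\times\Xi$ for some $T'\in(0,T)$. For $\mu\in\RR$ and $\delta>0$ with $\mu+\delta>n/2$, let
\[
K\coloneqq\{q\in H^{\mu+\delta}(U)\colon \supp q\subset\bar\Sigma\,,\ \norm{q}_{H^{\mu+\delta}(U)}\leq1\}\,.
\]
Suppose that a modulus of continuity $\omega$ satisfies
\begin{equation}\label{eq:stab}
\norm{q_1-q_2}_{H^\mu(U)}\leq\omega\left(\norm{\one_\Omega(S_{q_1}-S_{q_2})\one_\Omega}_{L^2(\Omega)\to L^2(\Omega)}\right)
\end{equation}
for all real-valued $q_1,q_2\in K$. Then, for every $\alpha>1$, we have $\omega(s)\gtrsim\abs{\log s}^{-\alpha\delta}$ for small $s>0$.
\end{theorem}

A modulus of continuity is understood to be nondecreasing with $\omega(0)=\omega(0+)=0$. If $n=1$, then $\Sigma$ and $\Xi$ lie in different components of $U$, the right-hand side of \eqref{eq:stab} is zero, and no such $\omega$ exists. We therefore assume $n\geq2$ from now on.

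We will test \eqref{eq:stab} on the pair $\pm q$, where $q$ is a small multiple of $\phi(x)\cos(\lambda x_2)$, $\phi$ is a fixed cut-off and $\lambda$ is large. In outline, the terms of even order in the Born series are the same for $q$ and $-q$. A term of odd order shifts spatial frequencies by odd, hence nonzero, multiples of $\lambda e_2$. On the other hand, a wave contributes to the data only if it reaches $\Sigma$ from the left and returns to the left, and such a wave cannot change its frequency greatly in the direction $e_2$ without also changing it greatly in the direction $e_1$ (Lemma~\ref{lem:geom}). The odd terms are thus nonstationary oscillatory integrals (Lemma~\ref{lem:born}). The obstacle is removed by a cut-off in $x_1$ (Proposition~\ref{prop:res}).

The proof in \cite{BLOS} is based on the shadow of $\mathcal{O}$. It follows generalized bicharacteristics, applies Lebeau's theorem on the diffraction of Gevrey-$3$ singularities \cite{Lebeau}, turns the resulting regularity into uniform operator bounds, and concludes with the entropy estimates of Koch, R\"uland and Salo \cite{KRS}. This yields a smoothing property for every bounded potential supported in $\bar\Sigma$, which we neither use nor reprove. Our argument needs only a hyperplane separating $\Sigma$ from $\mathcal{O}\cup\Xi$, and it applies unchanged if the obstacle is absent. In that setting and for large times, Filippas and Oksanen \cite{FO} have obtained log-log stability by the Boundary Control method.

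The closest precedent for our example is Mandache's potential $e^{ik\theta}\phi$ for the Calder\'on problem \cite[Thm.~2]{Mandache}, which shifts angular frequencies in one direction only and is compared with the zero potential. It is complex-valued, and real potentials are treated in \cite{Mandache} by a counting argument. Isaev \cite{Isaev} extends both results to intervals of energies and points to nonlinearity as the difficulty in finding an explicit real example. In our problem the comparison of $q$ with $-q$ overcomes this difficulty.

The remaining ingredients are familiar. That terms with nonzero total frequency in a perturbation series are negligible is a basic principle for rapidly oscillating potentials, see for instance \cite{Drouot}. Instability caused by directions that the measurements do not see is known from limited data tomography \cite{Quinto}, and is developed further in \cite{KRS,BMO}. We also use an integral identity of Alessandrini's type \cite{Alessandrini} and Weyl's plane wave expansion in a half-space \cite{Weyl}.

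\section{The Proof}

Write $x=(x_1,x')$ and set $a\coloneqq2-r>1$, so that
\[
\mathcal{O}\cup\Xi\subset\{x_1\leq1\}\qquad\text{and}\qquad\bar\Sigma\subset\{x_1>a\}\,.
\]
We work with a frequency $\lambda\geq1$, an integer $N\geq2n$, and a Laplace variable $z\in\CC$ with $\gamma\coloneqq\re z\geq2$. Constants $C$ never depend on these three parameters. The pairing $\langle u,v\rangle\coloneqq\int uv\,\dd x$ is bilinear.

For $y\in\RR$, both numbers $z\pm iy$ have real part $\gamma$, and one of them has imaginary part of modulus at least $\abs{y}$. Hence
\begin{equation}\label{eq:symbol}
\abs{z^2+y^2}\geq\gamma\sqrt{\gamma^2+y^2}\,.
\end{equation}
In particular, for $\xi\in\RR^{n-1}$ the number $z^2+\abs{\xi}^2$ is not in $(-\infty,0]$. Let $\kappa(\xi)$ be its square root with positive real part, and define the plane wave
\[
E_\xi(x)\coloneqq e^{\zeta(\xi)\cdot(x-ae_1)}\,,\qquad\zeta(\xi)\coloneqq(-\kappa(\xi),i\xi)\in\CC^n\,.
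\]
Note that $\abs{E_\xi}\leq1$ on $\Sigma$. Our first lemma says that the product of two such waves cannot cancel a fast oscillation in the direction $e_2$.

\begin{lemma}\label{lem:geom}
For all $\xi,\eta\in\RR^{n-1}$ and every integer $m\neq0$,
\[
\abs{\zeta(\xi)+\zeta(\eta)+im\lambda e_2}^2\geq\frac\gamma2\max\{\lambda,\abs{\xi}+\abs{\eta}\}\,.
\]
\end{lemma}
\begin{proof}
The left-hand side equals $\abs{\kappa(\xi)+\kappa(\eta)}^2+d^2$, where $d\coloneqq\abs{(0,\xi+\eta)+m\lambda e_2}$. Since $\re\kappa>0$ and $\re\kappa\,\im\kappa=\gamma\im z$, the numbers $\kappa(\xi)$ and $\kappa(\eta)$ lie in the same closed quadrant. Together with \eqref{eq:symbol} this gives
\[
\abs{\kappa(\xi)+\kappa(\eta)}^2\geq\abs{\kappa(\xi)}^2+\abs{\kappa(\eta)}^2\geq\gamma^2+\frac\gamma2(\abs{\xi}+\abs{\eta})\,.
\]
The claim follows because $\gamma^2+d^2\geq\gamma d/2$ and $\abs{\xi}+\abs{\eta}+d\geq\abs{m}\lambda\geq\lambda$.
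\end{proof}

Next we choose the potential. Fix $\sigma>1$ and a real $\phi\in C_c^\infty(\Sigma)\setminus\{0\}$ with
\begin{equation}\label{eq:phi}
\sum_{k=0}^\infty\frac{\norm{\del_l^k\phi}_{L^\infty}}{k!^\sigma}\leq1\,,\qquad l=1,\dots,n\,.
\end{equation}
To find one, take $\sigma'\in(1,\sigma)$. Every open interval contains the support of a real test function $\psi\neq0$ with $\lvert\psi^{(k)}\rvert\leq C^{k+1}k!^{\sigma'}$ for all $k$, see \cite[Thm.~1.3.5]{Hormander}. A small multiple of a tensor product of such functions satisfies \eqref{eq:phi}. We set
\[
p(x)\coloneqq\phi(x)\cos(\lambda x_2)\,,\qquad\text{so that}\quad\abs{p}\leq1\,.
\]

For real $q$ with $\abs{q}\leq1$, let $G_q$ be the inverse of $-\Delta+z^2+q$ on $L^2(\RR^n)$. Let $R_q$ be its inverse on $L^2(\RR^n\setminus\mathcal{O})$ with the Dirichlet boundary condition, and abbreviate $G\coloneqq G_0$. As resolvents of real self-adjoint operators, they are symmetric with respect to $\langle\cdot,\cdot\rangle$. By \eqref{eq:symbol} and the spectral theorem, $G$ and $R_0$ map $L^2$ to $H^1$ with norm at most $1/\gamma\leq1/2$. The Born series therefore converge, and
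\begin{equation}\label{eq:series}
G_q=\sum_{j=0}^\infty G(-qG)^j\,,\qquad R_q=\sum_{j=0}^\infty R_0(-qR_0)^j\,,\qquad\norm{R_q}_{L^2\to H^1}\leq1\,.
\end{equation}

The main step is to bound the odd terms of the first series, tested on plane waves, by the quantity
\[
\eps\coloneqq\lambda^{n-1}N!^\sigma\left(\frac{2n}{\gamma\lambda}\right)^{N/2}.
\]

\begin{lemma}\label{lem:born}
Let $b_j(\xi,\eta)\coloneqq\langle E_\eta,p(Gp)^{j-1}E_\xi\rangle$. For every odd $j\geq1$ we have
\[
\norm{b_j}_{L^2(\RR^{2n-2})}\leq C2^{-j}\eps\,,
\]
where $C$ depends only on $n$ and $\Sigma$.
\end{lemma}
\begin{proof}
Fix $\xi,\eta$ and signs $\theta_1,\dots,\theta_j\in\{\pm1\}$. Their sum $m$ is odd, so $m\neq0$. For $\psi_1,\dots,\psi_j\in C_c^\infty(\Sigma)$ define
\[
I(\psi_1,\dots,\psi_j)\coloneqq\int E_\eta\,p_1Gp_2\cdots Gp_jE_\xi\,\dd x\,,\qquad p_\nu\coloneqq e^{i\theta_\nu\lambda x_2}\psi_\nu\,,
\]
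where each $G$ acts on everything to its right. Then $b_j(\xi,\eta)$ is the average of $I(\phi,\dots,\phi)$ over the $2^j$ choices of signs. Since $\abs{E_\xi},\abs{E_\eta}\leq1$ on $\Sigma$ and $\norm{G}_{L^2\to L^2}\leq1/2$,
\begin{equation}\label{eq:trivial}
\abs{I(\psi_1,\dots,\psi_j)}\leq2^{1-j}\abs{\Sigma}\prod_{\nu=1}^j\norm{\psi_\nu}_{L^\infty}\,.
\end{equation}

The Fourier multiplier $G$ preserves the Schwartz space and commutes with $\del_l$. Thus the integrand of $I$ is in $C_c^\infty(\Sigma)$, and its derivative in $x_l$ has integral zero. By the product rule, this means that
\[
-\rho_l\,I(\psi_1,\dots,\psi_j)=\sum_{\nu=1}^jI(\psi_1,\dots,\del_l\psi_\nu,\dots,\psi_j)\,,
\]
where $\rho\coloneqq\zeta(\xi)+\zeta(\eta)+im\lambda e_2$. Applying this identity $N$ times, we get
\[
(-\rho_l)^NI(\phi,\dots,\phi)=\sum_{k_1+\dots+k_j=N}\frac{N!}{k_1!\cdots k_j!}\,I(\del_l^{k_1}\phi,\dots,\del_l^{k_j}\phi)\,.
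\]
Each multinomial coefficient is at most its own $\sigma$-th power. So \eqref{eq:trivial} and \eqref{eq:phi} give
\begin{align*}
\abs{\rho_l}^N\abs{I(\phi,\dots,\phi)}&\leq2^{1-j}\abs{\Sigma}N!^\sigma\sum_{k_1,\dots,k_j\geq0}\ \prod_{\nu=1}^j\frac{\lVert\del_l^{k_\nu}\phi\rVert_{L^\infty}}{k_\nu!^\sigma}\\
&\leq2^{1-j}\abs{\Sigma}N!^\sigma\,.
\end{align*}
Choose $l$ with $\abs{\rho_l}^2\geq\abs{\rho}^2/n$, apply Lemma~\ref{lem:geom}, and average over the signs. The result is
\[
\abs{b_j(\xi,\eta)}\leq2^{1-j}\abs{\Sigma}N!^\sigma\left(\frac{2n}{\gamma\lambda}\right)^{N/2}\max\left\{1,\frac{\abs{\xi}+\abs{\eta}}{\lambda}\right\}^{-N/2}.
\]
As $N\geq2n$, the last factor has norm at most $C\lambda^{n-1}$ in $L^2(\RR^{2n-2})$.
\end{proof}

We now pass from plane waves to sources in $\Xi$, with the obstacle in place.

\begin{proposition}\label{prop:res}
There is $C>0$, depending only on $n$, $r$ and $\Sigma$, such that for $q=cp$ with $0\leq c\leq1$,
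\[
\norm{\one_\Xi(R_q-R_{-q})\one_\Xi}_{L^2(\Xi)\to L^2(\Xi)}\leq C\eps\,.
\]
\end{proposition}
\begin{proof}
Take $f,h\in L^2(\Xi)$ of norm $1$, and let $u\coloneqq R_qf$ and $v\coloneqq R_{-q}h$. Fix a smooth function $\chi=\chi(x_1)$ that vanishes near $(-\infty,1]$ and equals $1$ on $[a,\infty)$. Since $\chi$ vanishes near $\mathcal{O}\cup\Xi$, the function $\chi u\in H^1(\RR^n)$ solves
\[
(-\Delta+z^2+q)(\chi u)=F\coloneqq-2\chi'\del_1u-\chi''u\qquad\text{in}\ \RR^n\,.
\]
Hence $\chi u=G_qF$. In the same way $\chi v=G_{-q}H$ with $H\coloneqq-2\chi'\del_1v-\chi''v$. Both $F$ and $H$ are supported in $\{1\leq x_1\leq a\}$, and by \eqref{eq:series} their $L^2$ norms are at most $C$. We use the resolvent identity $R_q-R_{-q}=-2R_{-q}qR_q$, the fact that $\chi=1$ on $\supp q$, and then the same identity for $G_{\pm q}$:
\[
\langle h,(R_q-R_{-q})f\rangle=-2\langle v,qu\rangle=-2\langle G_{-q}H,qG_qF\rangle=\langle H,(G_q-G_{-q})F\rangle\,.
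\]
The even terms of the Born series cancel in this difference, which leaves
\begin{equation}\label{eq:odd}
\langle h,(R_q-R_{-q})f\rangle=-2\sum_{j\ \mathrm{odd}}c^j\langle GH,p(Gp)^{j-1}GF\rangle\,.
\end{equation}

Let $\hat F(x_1,\xi)$ be the Fourier transform of $F$ in $x'$. This transform turns $G$ into $(-\del_1^2+\kappa(\xi)^2)^{-1}$, which is convolution in $x_1$ with $e^{-\kappa(\xi)\abs{x_1}}/(2\kappa(\xi))$. For $x_1>a$ we thus have
\[
GF(x)=\int_{\RR^{n-1}}A_F(\xi)E_\xi(x)\,\dd\xi\,,\quad A_F(\xi)\coloneqq\frac{(2\pi)^{1-n}}{2\kappa(\xi)}\int_1^ae^{-\kappa(\xi)(a-y)}\hat F(y,\xi)\,\dd y\,.
\]
Because $\re\kappa>0$ and $\abs{\kappa}\geq\gamma\geq2$, the Cauchy--Schwarz inequality and Plancherel's theorem give $\norm{A_F}_{L^2}\leq C$. The integral over $\xi$ converges absolutely in $L^2(\Sigma)$, since $\bar\Sigma\subset\{x_1>a\}$ and, for fixed $z$, $\re\kappa(\xi)/\abs{\xi}\to1$ as $\abs{\xi}\to\infty$. The same statements hold for $H$. For odd $j$, Lemma~\ref{lem:born} now yields
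\begin{align*}
\abs{\langle GH,p(Gp)^{j-1}GF\rangle}&=\abs{\iint A_F(\xi)A_H(\eta)b_j(\xi,\eta)\,\dd\xi\,\dd\eta}\\
&\leq\norm{A_F}_{L^2}\norm{A_H}_{L^2}\norm{b_j}_{L^2}\leq C2^{-j}\eps\,.
\end{align*}
Summing over $j$ in \eqref{eq:odd} proves the proposition.
\end{proof}

It remains to return to the time domain and to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\alpha>1$, fix $\sigma$ with $1<\sigma<(1+\alpha)/2$ and $\phi$ as in \eqref{eq:phi}. For large integers $N$ we take
\[
\gamma\coloneqq N\,,\qquad\lambda\coloneqq N^\alpha\,.
\]

The Fourier transform of $p$ is the average of the translates of that of $\phi$ by $\pm\lambda e_2$. By Peetre's inequality $(1+\abs{y\pm\lambda e_2})^\beta\leq(1+\lambda)^\beta(1+\abs{y})^{\abs{\beta}}$, $y\in\RR^n$, we therefore have $\norm{p}_{H^\beta(\RR^n)}\leq C_\beta\lambda^\beta$ for every $\beta\in\RR$. Since $\norm{p}_{L^2}^2\to\frac12\norm{\phi}_{L^2}^2>0$ as $\lambda\to\infty$, it follows that
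\[
\norm{p}_{H^\mu(\RR^n)}\geq\norm{p}_{L^2}^2\big/\norm{p}_{H^{-\mu}(\RR^n)}\gtrsim\lambda^\mu\,.
\]
On functions supported in the compact set $\bar\Sigma\subset U$, the norms of $H^\beta(U)$ and $H^\beta(\RR^n)$ are equivalent. Consequently, for a small fixed $c_0\in(0,1)$, the real potentials $q_N\coloneqq c_0\lambda^{-\mu-\delta}p$ satisfy
\begin{equation}\label{eq:far}
\pm q_N\in K\,,\qquad\norm{q_N-(-q_N)}_{H^\mu(U)}\gtrsim\lambda^{-\delta}=N^{-\alpha\delta}\,.
\end{equation}

As $\mu+\delta>0$, Proposition~\ref{prop:res} applies to $q_N$, uniformly on the line $\re z=N$. Taking the Laplace transform in time (Lemma~\ref{lem:laplace} in the appendix) and using $N!\leq N^N$, we obtain
\begin{equation}\label{eq:close}
\begin{aligned}
\norm{\one_\Omega(S_{q_N}-S_{-q_N})\one_\Omega}_{L^2(\Omega)\to L^2(\Omega)}&\leq Ce^{NT}\eps\\
&\leq CN^{\alpha(n-1)}\left(\sqrt{2n}\,e^TN^{\sigma-\frac{1+\alpha}2}\right)^N\\
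&\leq e^{-N}
\end{aligned}
\end{equation}
for large $N$, because the expression in parentheses tends to $0$.

For small $s>0$ let $N\coloneqq\lceil\abs{\log s}\rceil$, so that $e^{-N}\leq s$. Inserting \eqref{eq:far} and \eqref{eq:close} into \eqref{eq:stab} gives
\[
\omega(s)\geq\omega(e^{-N})\gtrsim N^{-\alpha\delta}\gtrsim\abs{\log s}^{-\alpha\delta}\,.\qedhere
\]
\end{proof}

\appendix

\section{The Laplace Transform of Solutions}

For completeness we include the standard passage from resolvents to $S_q$. Here we write $R_q(z)$ to show the dependence on $z$.

\begin{lemma}\label{lem:laplace}
Let $q_1,q_2$ be real, supported in $\bar\Sigma$, and bounded by $1$ in modulus. For every $\gamma\geq2$,
\[
\norm{\one_\Omega(S_{q_1}-S_{q_2})\one_\Omega}_{L^2\to L^2}\leq e^{\gamma T}\sup_{\re z=\gamma}\norm{\one_\Xi(R_{q_1}(z)-R_{q_2}(z))\one_\Xi}_{L^2\to L^2}\,.
\]
\end{lemma}
\begin{proof}
Extend $f\in L^2(\Omega)$ by zero. For $j=1,2$, let $L_j\geq-1$ be the self-adjoint Dirichlet realization of $-\Delta+q_j$ in $\RR^n\setminus\mathcal{O}$. The finite energy solution of $(\del_t^2+L_j)u_j=f$ that vanishes for $t<0$ is
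\[
u_j(t)=\int_0^t\frac{\sin((t-s)\sqrt{L_j})}{\sqrt{L_j}}f(s)\,\dd s\,.
\]
Outside $\overline{B_3(0)}$ it solves the free wave equation, so by finite speed of propagation it vanishes for $t\geq0$, $\abs{x}>3+t$. Its restriction to $(-T,T)\times U$ therefore solves \eqref{eq:forward} and equals $S_{q_j}f$.

For $y\geq-1$, the function $t\mapsto\sin(t\sqrt y)/\sqrt y$ on $[0,\infty)$ is bounded in modulus by $e^t$, and its Laplace transform on $\re z>1$ is $(z^2+y)^{-1}$. By the spectral theorem, the Fourier transform in $t$ of $e^{-\gamma t}u_j$ at frequency $\tau$ is thus $R_{q_j}(\gamma+i\tau)$ applied to that of $e^{-\gamma t}f$. If $M$ denotes the supremum in the statement, Plancherel's theorem gives
\begin{align*}
e^{-\gamma T}\norm{u_1-u_2}_{L^2(\Omega)}&\leq\norm{e^{-\gamma t}(u_1-u_2)}_{L^2(\RR\times\Xi)}\\
&\leq M\norm{e^{-\gamma t}f}_{L^2(\RR\times\Xi)}\leq M\norm{f}_{L^2(\Omega)}\,.\qedhere
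\end{align*}
\end{proof}

\end{document}
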